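\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\im}{Im}

\title[Klein--Gordon with Kato class potentials]{Kernel bounds and Strichartz estimates for the Klein--Gordon equation in $\R^{3+1}$ with Kato class potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=-\Delta+V$ on $\R^3$, where $V$ is a real Kato-norm limit of bounded, compactly supported functions. We show that the Klein--Gordon kernel bounds and Strichartz estimates of Beceanu and Chen hold if and only if every threshold state of $H$ is $O(|x|^{-3})$. No assumption is needed at positive energies: we prove that such potentials, and more generally all form-compact potentials, produce no positive eigenvalues or resonances. We also determine all reversed Strichartz estimates in $L^q_xL^p_t$ with $q>3$ and $p<\infty$.
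\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The linear Klein--Gordon equation}
Consider
\begin{equation}\label{kg}
u_{tt}-\Delta u+u+Vu=0\quad\text{in }\R^{3+1},
\end{equation}
with a real potential $V=V(x)$, and put $H=-\Delta+V$. Beceanu and Chen \cite{BC} proved kernel bounds and standard and reversed Strichartz estimates for \eqref{kg} when $V\in L^{3/2,1}$ and $H$ has no eigenvalue or resonance at zero. We pass to the Kato class and, within it, characterize the potentials for which these estimates are true.

\subsection{The free equation}
For $V=0$, the difference of the Klein--Gordon and wave sine propagators has the kernel
\[
S_B(t,r)=-\frac{\sgn t}{4\pi}\,\one_{|t|\ge r}\frac{J_1(\sqrt{t^2-r^2})}{\sqrt{t^2-r^2}},\qquad r=|x-y|.
\]
Since $|S_B|\les\one_{|t|\ge r}\la t^2-r^2\ra^{-3/4}$, we have
\begin{equation}\label{freeB}
\|S_B\|_{L^1_t}\les\la r\ra^{-1/2},\qquad \|S_B\|_{L^{4/3,\infty}_t}\les\la r\ra^{-3/4},\qquad \|S_B\|_{L^\infty_t}\les1 .
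\end{equation}
The asymptotics of $J_1$ show that these rates are attained.

\subsection{The perturbed equation}
Let $\K_0$ be the closure of the bounded, compactly supported functions in the norm
\[
\|V\|_\K=\sup_x\int\frac{|V(y)|}{|x-y|}\,dy .
\]
This class contains $L^{3/2,1}$. It also contains $\la x_1\ra^{-\epsilon}\one_{x_2^2+x_3^2<1}$ for every $\epsilon>0$.

A \emph{threshold state} is a function $\psi\in L^\infty$ with $\psi=-(-\Delta)^{-1}V\psi$. Those in $L^2$ are the zero energy eigenfunctions, and the others are resonances. We write $P_c=\one_{(0,\infty)}(H)$. By Theorem \ref{T2} below, this is the projection onto the continuous subspace. The perturbed Bessel part and the half-wave propagators are
\[
S_B^H(t)=\frac{\sin(t\sqrt{H+1})P_c}{\sqrt{H+1}}-\frac{\sin(t\sqrt H)P_c}{\sqrt H},\qquad
E^H_\alpha(t)=\frac{e^{it\sqrt{H+1}}}{(H+1)^\alpha}.
\]

\subsection{Main results}

\begin{theorem}\label{T1}
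For real $V\in\K_0$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every threshold state $\psi$ is $O(|x|^{-3})$; equivalently, $\int V\psi=0$ and $\int xV\psi=0$.
\item[(b)] For almost every $(x,y)$, the kernel of $S_B^H$ satisfies
\[
\|S_B^H\|_{L^1_t}\les\la x-y\ra^{-1/2},\qquad \|S_B^H\|_{L^{4/3,\infty}_t}\les\la x-y\ra^{-3/4},\qquad \|S_B^H\|_{L^\infty_t}\les1 .
\]
\item[(c)] $E^H_{\frac12(\frac1p+\frac12-\frac1q)}P_c:L^2\to L^p_tL^q_x$ is bounded whenever $\frac2p+\frac3q=\frac32$ and $2\le p\le\infty$.
\item[(d)] $E^H_{1/2}P_c:L^2\to L^\infty_xL^2_t$ is bounded.
\item[(e)] $\|e^{-itH}P_c\|_{L^1\to L^\infty}\les|t|^{-3/2}$.
\end{enumerate}
\end{theorem}

The theorem has no hypothesis at positive energies, because of the next result.

\begin{theorem}\label{T2}
Let $V\in L^1_{loc}(\R^3)$ be real, and suppose that $|V|^{1/2}(-\Delta)^{-1}|V|^{1/2}$ is compact on $L^2$. If $\lambda\in\R\setminus\{0\}$ and $g\in L^2$ satisfy
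\begin{equation}\label{BS}
g(x)=-\sgn V(x)\,|V(x)|^{1/2}\int\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}|V(y)|^{1/2}g(y)\,dy,
\end{equation}
then $g=0$. In particular, $H$ has no positive eigenvalues or resonances.
\end{theorem}

The compactness hypothesis holds in $L^{3/2}$ and in the Rollnik class. It also holds in $\K_0$, by approximation, since Schur's test bounds the norm of the operator by $\|V\|_\K/4\pi$.

\begin{theorem}[Reversed Strichartz estimates]\label{T3}
Let $V\in\K_0$ be real and satisfy \textup{(a)}, and let $1\le p<\infty$, $3<q\le\infty$. Then $E^H_{s/2}P_c:L^2\to L^q_xL^p_t$ is bounded if and only if
\begin{equation}\label{range}
p\ge2,\qquad \frac3q+\frac2p\le\frac32,\qquad \frac4q+\frac1p\le\frac32,
\end{equation}
and
\[
s\ge s(q,p):=\max\Big(\frac32-\frac3q,\ \frac12+\frac1q\Big)-\frac1p .
\]
Moreover, for $2<q\le6$ and $2<p<\infty$, the estimate holds for $H$ if and only if it holds for $V=0$.
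\end{theorem}

For $p=\infty$ see Remark \ref{pinf}.

\subsection{Discussion of the results}

\textbf{Kernel bounds and thresholds.} The three linear theorems in the introduction of \cite{BC} assume that $V\in L^{3/2,1}$ and that there are no threshold states. Theorem \ref{T1} weakens the first assumption and replaces the second by a necessary and sufficient one. The bounds (b) fail in every larger space $L^{3/2,\sigma}$, $\sigma>1$; see Remark \ref{sharp}.

Beceanu and Goldberg \cite{BG1} proved (e) for $V\in\K_0$ with no eigenvalues or resonances in $[0,\infty)$. We use their Wiener theorem. We also follow \cite{BG2,BC} in writing perturbed kernels as averages of free ones. Goldberg \cite{Gol} allowed integrable zero energy eigenfunctions when $V\in L^{3/2-\epsilon}\cap L^{3/2+\epsilon}$. Beceanu \cite{Bec} gave expansions for general zero energy eigenfunctions when $\la x\ra^4V\in L^{3/2,1}$. For rapidly decaying potentials, the two moment conditions in (a) appear in the work of Goldberg and Green \cite{GG} in higher dimensions, and of Yajima \cite{Yaj} on wave operators.

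Condition (a) allows eigenfunctions outside $L^1$. An example is $V=-k^2\one_{|x|<1}$ with $\tan k=k>0$, which has zero modes of angular momentum two and none of lower angular momentum.

\textbf{Positive energies.} Ionescu and Jerison \cite{IJ} and Koch and Tataru \cite{KoTa} excluded positive eigenvalues under Lebesgue or Sobolev conditions on $V$, and Goldberg and Schlag \cite{GS} treated resonances. As far as we know, the question was open for $\K_0$. In \cite[Proposition B.10]{BG3}, positive eigenvalues are excluded only under an extra condition such as $V\in L^{3/2,\infty}$.

Our proof rests on a pointwise bound for a modified Green function. This strategy comes from the unique continuation theorems of Sawyer \cite{Saw} and Chanillo and Sawyer \cite{CS} for the Laplacian. The new ingredient is a Gaussian average of Faddeev's Green functions \cite{Fad} over a complex angle. It yields a bound with \emph{bounded} weights, so decay at infinity and unique continuation are obtained in a single step.

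\textbf{Reversed Strichartz estimates.} For $s=1$, the exponents $(1/q,1/p)$ of \cite{BC} fill the quadrilateral with vertices $(0,\frac12)$, $(\frac1{12},\frac12)$, $(\frac5{24},\frac18)$, $(\frac16,0)$. Theorem \ref{T3} and Remark \ref{pinf} give the hexagon with vertices $(0,\frac12)$, $(\frac16,\frac12)$, $(\frac3{10},\frac3{10})$, $(\frac13,\frac16)$, $(\frac13,0)$, $(\frac16,0)$, without the edge $q=3$. For the free flow we adapt the Schr\"odinger argument of Lee, Rogers and Vargas \cite{LRV}, using Candy's bilinear estimate \cite{Can}. The passage to $H$ is by Kato smoothing and the Christ--Kiselev lemma, as in \cite{RS,Dan}.

For $q\le3$ we reduce the problem to $V=0$ but do not solve it. The corresponding free Schr\"odinger problem is open and has further obstructions \cite{DKWZ,Lin}.

\subsection{Notations}
We write $\la f,g\ra=\int fg$, $D=-i\nabla$ and $S(t)=\sin(t|D|)/|D|$. For $\im\lambda\ge0$, $R_0(\lambda)$ is the operator with kernel $e^{i\lambda|x-y|}/(4\pi|x-y|)$.

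For $V\in\K_0$, the operator $H$ has finitely many eigenvalues $-\kappa_j^2\le0$, by the Birman--Schwinger principle. Let $\phi_j$ be corresponding real orthonormal eigenfunctions, with $\kappa_j=0$ exactly for $j\le n$. We use the following standard facts; see \cite{Sim} for the first three.
\begin{itemize}
\item The $\phi_j$ are bounded and $O(e^{-3\kappa_j|x|/4})$.
\item If $f\in C_c^\infty$ and $z\notin\sigma(H)$, then $(H-z)^{-1}f$ is bounded and decays exponentially.
\item For large $C$, the heat kernel of $H+C$ has Gaussian upper bounds.
\item The wave equation for $H$ has propagation speed at most one.
\end{itemize}

\subsection{Organization}
Section \ref{S2} contains the estimates for free kernels. The three theorems are proved in Section \ref{S3}. Appendix \ref{App} treats a series of Bessel functions.

\section{The free kernels}\label{S2}

\subsection{The Helmholtz kernel}
For $M\ge1$ put
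\[
\beta(r)=\tfrac1{24}\log_+(M/r),\qquad h_M(r)=\int_0^r\sinh\beta(s)\,ds .
\]
Each $h_M$ is bounded and nondecreasing. If $r_1<r_2$, then $h_M(r_2)-h_M(r_1)\to\infty$ as $M\to\infty$.

\begin{proposition}\label{green}
There is an absolute constant $C_0$ with the following property. For every $M\ge1$ and $x\ne0$ there is $\gamma\in L^\infty(S^2)$ such that, for all $y\ne x$,
\[
\bigg|\frac{e^{i|x-y|}}{4\pi|x-y|}-\int_{S^2}e^{-i\omega\cdot y}\gamma(\omega)\,d\omega\bigg|\le C_0\frac{e^{h_M(|y|)-h_M(|x|)}}{|x-y|}.
\]
\end{proposition}

Put $R=|x|$, $e=x/R$ and $d=|x-y|$. Let $\theta$ be the angle between $x-y$ and $e$, and set $z=d\cos\theta$, $\rho=d\sin\theta$. Then $z=R-y\cdot e$ and $\rho^2+(y\cdot e)^2=|y|^2$. Define the entire, $2\pi$-periodic functions
\[
\Lambda(\alpha)=\int_{\cos\alpha}^1J_0(\rho\sqrt{1-c^2})e^{izc}\,dc,\qquad \Phi(\alpha)=e^{id}-id\Lambda(\alpha).
\]
For real $\alpha$,
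\begin{equation}\label{cap}
\Lambda(\alpha)=\frac1{2\pi}\int_{\{\omega\in S^2:\ \omega\cdot e>\cos\alpha\}}e^{i\omega\cdot(x-y)}\,d\omega .
\end{equation}
For $\alpha=\pi/2-ib$ with $b>0$, $\Phi/(4\pi d)$ is Faddeev's Green function.

\begin{lemma}\label{caplemma}
For $a\in\R$ and $b\ge0$, with an absolute constant,
\[
|\Phi(\pi/2-a-ib)|\les\exp\big((|y|-R\cos a)\sinh b\big).
\]
\end{lemma}

\begin{proof}
Let $\alpha=\pi/2-a-ib$. By continuity we may assume $\sin\theta\sin\alpha\neq0$. We use the function $L(\eta,w)$ and the notation $\sigma,\tilde\sigma$ of Appendix \ref{App}, with
\[
w=\rho\sin\alpha,\qquad \eta_+=\tan\tfrac\alpha2\cot\tfrac\theta2,\qquad \eta_-=-\tan\tfrac\alpha2\tan\tfrac\theta2 .
\]
Then $\partial_\alpha\eta_\pm=\eta_\pm/\sin\alpha$ and
\[
\sigma(\eta_\pm)=\frac{\pm1-\cos\alpha\cos\theta}{\sin\alpha\sin\theta},\qquad
\tilde\sigma(\eta_\pm)=\frac{\cos\theta\mp\cos\alpha}{\sin\alpha\sin\theta}.
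\]
We differentiate using \eqref{Lder}. The terms containing $L$ cancel, and
\[
\partial_\alpha\big[e^{iz\cos\alpha}L(\eta_\pm,w)\big]=\tfrac12e^{iz\cos\alpha}\big(\pm id\sin\alpha\,J_0(w)-\rho J_1(w)\big).
\]
Subtracting and integrating from $\alpha=0$ gives
\begin{equation}\label{Phi}
\Phi(\alpha)=e^{id}-e^{iz\cos\alpha}\big(L(\eta_+,w)-L(\eta_-,w)\big).
\end{equation}
Since $z\cos\alpha+w\sigma(\eta_\pm)=\pm d$, identity \eqref{Lgen} gives
\begin{equation}\label{flip}
e^{iz\cos\alpha}\big(L(\eta_\pm,w)+L(1/\eta_\pm,w)\big)=e^{\pm id}.
\end{equation}
Also $|e^{iz\cos\alpha}|e^{|\im w|}=e^{E\sinh b}$, where
\[
E=\rho|\sin a|-z\cos a\le|y|-R\cos a
\]
by Cauchy--Schwarz. Apply Lemma \ref{Lbound} in \eqref{Phi}, first using \eqref{flip} for any $\eta_\pm$ outside the unit disc. This gives $|\Phi|\les1+e^{E\sinh b}$, which suffices if $|y|\ge R\cos a$.

If $|y|<R\cos a$, then $\cos a>0$, $z>0$ and $E<0$. It follows that $|\sin a|<\cos\theta$. Since
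\[
|\tan\tfrac\alpha2|^2=\frac{\cosh b-\sin a}{\cosh b+\sin a},
\]
we get $|\eta_-|\le1\le|\eta_+|$. Hence $\Phi=e^{iz\cos\alpha}(L(1/\eta_+,w)+L(\eta_-,w))=O(e^{E\sinh b})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{green}]
Let $r=|y|$, $\beta_0=\beta(R)$, $K=3R\cosh\beta_0$, and
\[
\Gamma(y)=\frac1{4\pi d}\sqrt{\frac K\pi}\int_{\im\zeta=b}e^{-K(\zeta-i\beta_0)^2}\Phi(\pi/2-\zeta)\,d\zeta .
\]
By Cauchy's theorem, $\Gamma$ does not depend on $b$. The Gaussian has total integral one. Taking $b=0$ and using \eqref{cap}, we see that
\[
\frac{e^{id}}{4\pi d}-\Gamma(y)=\int_{S^2}e^{-i\omega\cdot y}\gamma(\omega)\,d\omega
\]
for a bounded function $\gamma$ independent of $y$.

If $0\le b\le\beta_0+1$, then $R\sinh b\le K$. Lemma \ref{caplemma} and $1-\cos a\le a^2/2$ therefore give
\[
|\Gamma(y)|\les d^{-1}\exp\big((r-R)\sinh b+K(b-\beta_0)^2\big).
\]
It remains to choose $b$ so that the exponent is at most $h_M(r)-h_M(R)$.

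\emph{Case $r\le R$.} Let $v=1-r/R$ and $b=\beta_0+v/6$. By the convexity of $\sinh$, the exponent is at most
\[
-Rv\sinh\beta_0-\tfrac1{12}Rv^2\cosh\beta_0 .
\]
For $s\le R$ we have
\[
\sinh\beta(s)-\sinh\beta_0\le\big((R/s)^{1/24}-1\big)\cosh\beta_0\le\tfrac1{12}\big((R/s)^{1/2}-1\big)\cosh\beta_0 .
\]
Moreover $\int_r^R((R/s)^{1/2}-1)\,ds=R(1-\sqrt{r/R})^2\le Rv^2$. Thus
\[
h_M(R)-h_M(r)\le Rv\sinh\beta_0+\tfrac1{12}Rv^2\cosh\beta_0,
\]
as required.

\emph{Case $r>R$.} Let $b=\beta(r)$ and $\ell=\log_+(\min(r,M)/R)$, so that $\beta_0-b=\ell/24$. We have $e^\ell-1-\ell\ge\frac12\ell^2e^{\ell/3}$ and $\cosh b\ge e^{-\ell/24}\cosh\beta_0$. Therefore
\[
\int_R^r(\sinh\beta(s)-\sinh b)\,ds\ge\frac{R\cosh b}{24}(e^\ell-1-\ell)\ge\frac{R\ell^2\cosh\beta_0}{48}\ge K(b-\beta_0)^2 .\qedhere
\]
\end{proof}

\subsection{The sine propagator}
The kernel of $S(t)$ is $\delta(t-|x-y|)/(4\pi t)$ for $t>0$. Hence
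\begin{equation}\label{sine}
\int_0^\infty|S(t)F(x)|\,dt\le\frac{\|F\|_\K}{4\pi},\qquad \int_0^\infty t|\la S(t)F,F'\ra|\,dt\le\frac{\|F\|_1\|F'\|_1}{4\pi}.
\end{equation}
The second bound extends to certain functions that just fail to be integrable.

\begin{lemma}\label{moments}
Suppose $|\phi|\les\la x\ra^{-3}$, and suppose $m=\Delta\phi$ satisfies $\la y\ra^2m\in L^1$, $\int m=0$ and $\int ym=0$. Let $\phi'$ be another such function. Then
\[
\sup_x\int_0^\infty(t+\la x\ra)|S(t)\phi(x)|\,dt<\infty,\qquad \int_0^\infty t|\la S(t)\phi,\phi'\ra|\,dt<\infty .
\]
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
\hat\phi(\xi)=-\frac{\hat m(\xi)}{|\xi|^2}=\sum_{j,k}\frac{\xi_j\xi_k}{|\xi|^2}\int_0^1(1-s)\int y_jy_ke^{-isy\cdot\xi}m(y)\,dy\,ds .
\]
So $\phi$ is a sum of second order Riesz transforms of finite measures. For the two bounds with weight $t$, it thus suffices to prove the following. If $a(\xi)$ is an even polynomial in $\xi/|\xi|$, then the convolution kernel of $t\,a(D)S(t)$ is a measure in $t$ whose mass is bounded uniformly in $x$.

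In polar coordinates, the kernel of $a(D)S(t)$ is a constant times
\[
\int_\R e^{it\lambda}\lambda\int_{-1}^1P(v)e^{i\lambda|x|v}\,dv\,d\lambda .
\]
Here $P(v)$ is the mean of $a$ over the circle $\{\omega\in S^2:\omega\cdot x=v|x|\}$. It is an even polynomial with coefficients bounded uniformly in $x$. Multiplication by $t$ corresponds to $\partial_\lambda$, and
\[
\partial_\lambda\Big(\lambda\int_{-1}^1Pe^{i\lambda|x|v}dv\Big)=\Big[vPe^{i\lambda|x|v}\Big]_{-1}^1-\int_{-1}^1vP'e^{i\lambda|x|v}\,dv .
\]
This is the Fourier transform of a measure of bounded mass, as required.

For the weight $\la x\ra$, use \eqref{sine} if $|x|\le2$. If $|x|>2$, use the bound just proved for $t>|x|/2$, and $|S(t)\phi(x)|\les t|x|^{-3}$ for $t\le|x|/2$.
\end{proof}

\subsection{Reversed Strichartz estimates}

\begin{proposition}\label{freerev}
Let $3<q<6$, and let $p<\infty$ satisfy \eqref{range}. If $\hat f$ is supported where $N\le\la\xi\ra\le2N$, $N\ge1$, then $u=e^{it\la D\ra}f$ satisfies $\|u\|_{L^q_xL^p_t}\les N^{s(q,p)}\|f\|_2$.
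\end{proposition}

We use the following case of Candy's theorem \cite[Theorem 1.10]{Can}. Put
\[
\varrho(\xi,\xi')=N^{-1}\big||\xi|-|\xi'|\big|+(|\xi||\xi'|-\xi\cdot\xi')^{1/2}.
\]
Suppose $\la\xi^1\ra\sim\la\xi^2\ra\sim N$ and $\varrho(\xi^1,\xi^2)\sim\delta$. Suppose $\hat f_j$ is supported where $\varrho(\xi,\xi^j)\ll\delta$ and $||\xi|-|\xi^j||\ll N$. Then, for $3<q\le4$,
\begin{equation}\label{candy}
\|e^{it\la D\ra}f_1\cdot e^{it\la D\ra}f_2\|_{L^{q/2}_{t,x}}\les N\delta^{2-8/q}\min(1,\delta)^{1-2/q}\|f_1\|_2\|f_2\|_2 .
\end{equation}

\begin{proof}
The time frequencies of $u$ lie in $[N,2N]$. By Bernstein's inequality in $t$, a bound for one value of $p$ implies the bound for all larger values.

\emph{Case $q\ge10/3$.} For $N\les1$, take $\frac3q+\frac2p=\frac32$. Then $p\le q$, and the claim follows from the free Strichartz estimate and Minkowski's inequality. For $N\gg1$ and $q\ge4$, Plancherel's theorem in $t$, Minkowski's inequality and the Stein--Tomas theorem give $\|u\|_{L^q_xL^2_t}\les N^{1-3/q}\|f\|_2$. For $10/3\le q\le4$, interpolate the case $q=4$ with Strichartz's bound $\|u\|_{L^{10/3}_{t,x}}\les N^{1/2}\|f\|_2$.

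\emph{Case $3<q<10/3$.} We may take $\frac4q+\frac1p=\frac32$, so $10/3<p<6$. If $N\les1$, let $\Theta(\xi)=\xi$. If $N\gg1$, reduce by rotations to the sector $|(\xi_1,\xi_2)|\le\xi_3$ and let
\[
\Theta(\xi)=\big(|\xi|/N,\ N\xi_1/\xi_3,\ N\xi_2/\xi_3\big).
\]
In both cases $\varrho(\xi,\xi')\sim|\Theta(\xi)-\Theta(\xi')|$ and $d\xi\sim N\,d\Theta$.

A $\delta$-cell $Q$ is the part of the frequency region that $\Theta$ maps into a dyadic cube of side $\delta$. The Whitney decomposition gives
\[
u^2=\sum_\delta B_\delta,\qquad B_\delta=\sum_{Q\sim Q'}u_Qu_{Q'},
\]
where $u_Q$ is the part of $u$ with frequencies in $Q$. The inner sum runs over nonadjacent $\delta$-cells with adjacent parents. After a bounded subdivision, \eqref{candy} applies to each pair. The time frequencies of $u_Qu_{Q'}$ lie in an interval of length $O(N\min(1,\delta))$.

Write $Y_q=L^{q/2}_xL^{p/2}_t$ and fix a small $\delta_0$. For $\delta>\delta_0$, \eqref{candy}, Bernstein and Cauchy--Schwarz give
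\[
\|B_\delta\|_{Y_q}\les N^{2s(q,p)}\delta^{2-8/q}\|f\|_2^2,
\]
which is summable over these $\delta$.

For $\delta\le\delta_0$, fix $3<q_0<q<q_1<10/3$. Interpolate \eqref{candy}, at an exponent in $(3,q_0)$, with the trivial bound $\|u_Qu_{Q'}\|_\infty\les\|\hat f\|_{L^1(Q)}\|\hat f\|_{L^1(Q')}$, and then apply Bernstein's inequality. For some $1<\nu<2$ and $i=0,1$ we get
\[
\|u_Qu_{Q'}\|_{Y_{q_i}}\les N^{2s(q_i,p)}\delta^{3-8/q_i-2/p}a_Qa_{Q'},\qquad a_Q=(N\delta^3)^{\frac12-\frac1\nu}\|\hat f\|_{L^\nu(Q)}.
\]
The sets $Q+Q'$ lie in boxes of dimensions $\sim N\delta\times\delta\times\delta$ whose doubles have bounded overlap. Let $\Pi_Q$ be smooth spatial Fourier cutoffs to these boxes. The map $(F_Q)\mapsto\sum\Pi_QF_Q$ is bounded from $\ell^2(L^2_{t,x})$ to $L^2_{t,x}$, and from $\ell^1(Y)$ to $Y$ for every mixed Lebesgue space $Y$. By complex interpolation it is bounded from $\ell^{4/3}(Y_{q_i})$ to $Y_{q_i}$. Consequently
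\[
\|B_\delta\|_{Y_{q_i}}\les N^{2s(q_i,p)}\delta^{3-8/q_i-2/p}\,b_\delta,\qquad b_\delta=\Big(\sum_{\delta\text{-cells}}a_Q^{8/3}\Big)^{3/4}.
\]
The power of $\delta$ is negative for $q_0$, positive for $q_1$, and zero for $q$. Real interpolation in $x$ (the $J$-method) therefore bounds $\sum_{\delta\le\delta_0}B_\delta$ in $L^{q/2,4/3}_xL^{p/2}_t\subset Y_q$ by $N^{2s(q,p)}\|(b_\delta)\|_{\ell^{4/3}}$.

Finally, for $1<\nu<2<k$ and $F\in L^2(\R^3)$, a sum over all dyadic cubes satisfies
\[
\sum_Q\big(|Q|^{\frac12-\frac1\nu}\|F\|_{L^\nu(Q)}\big)^k\les\|F\|_2^k
\]
by \cite[Theorem 1.3]{BV}. In the coordinates $\Theta$, with $k=8/3$, this gives $\|(b_\delta)\|_{\ell^{4/3}}\les\|f\|_2^2$.
\end{proof}

\section{The Klein--Gordon equation with a scalar potential}\label{S3}

\subsection{Positive energies}

\begin{proof}[Proof of Theorem \ref{T2}]
By scaling and conjugation we may take $\lambda=1$. Let $\mathcal T$ be the compact operator with kernel $|V(x)|^{1/2}|x-y|^{-1}|V(y)|^{1/2}$. Put $F=|V|^{1/2}g$ and $F_k=\one_{|y|<k}F$.

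By \eqref{BS}, the absolutely convergent integral $\la R_0(1)F,\bar F\ra$ equals $-\int\sgn V\,|g|^2$, which is real. Dominated convergence then gives
\[
\|\hat F_k\|_{L^2(S^2)}^2=4\pi\iint\frac{\sin|x-y|}{|x-y|}F_k(y)\overline{F_k(x)}\,dy\,dx\longrightarrow0 .
\]
Integrate the inequality of Proposition \ref{green} against $F_k$ and let $k\to\infty$. The term containing $\gamma$ is $\int_{S^2}\gamma\hat F_k$, which tends to zero. Since $h=h_M(|\cdot|)$ is bounded, we obtain
\begin{equation}\label{carleman}
e^h|g|\le C_0\,\mathcal T(e^h|g|)\quad\text{almost everywhere.}
\end{equation}

Suppose $g\ne0$, and let $r_1\in(0,\infty]$ be the essential supremum of $|x|$ on $\{g\neq0\}$. For $0<r_0<r_1$, let $\Omega=\{r_0<|x|<r_1\}$. As $r_0\uparrow r_1$, multiplication by $\one_\Omega$ tends strongly to zero. Since $\mathcal T$ is compact, we can fix $r_0$ so that $C_0\|\one_\Omega\mathcal T\|\le\frac12$. By \eqref{carleman},
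\[
\|e^hg\|_{L^2(\Omega)}\le\tfrac12\|e^hg\|_{L^2(\Omega)}+\tfrac12e^{h_M(r_0)}\|g\|_2 .
\]
Thus $\|e^{h-h_M(r_0)}g\|_{L^2(\Omega)}\le\|g\|_2$ for every $M$. Letting $M\to\infty$ shows that $g=0$ on $\Omega$, which contradicts the definition of $r_1$.

Now suppose $u\in H^1$ and $Hu=\lambda^2u$ with $\lambda>0$. For $z=\lambda+i\epsilon$,
\[
u=-R_0(z)Vu+(\lambda^2-z^2)R_0(z)u .
\]
The last term tends to zero in $H^1$ as $\epsilon\downarrow0$, by Plancherel's theorem. Hence $g=\sgn V\,|V|^{1/2}u$ solves \eqref{BS}. So $Vu=0$, and therefore $u=0$.
\end{proof}

\subsection{Threshold states}
From now on $V\in\K_0$ is real. For real $\lambda$, let $\mathcal M_\lambda$ be the kernel of $I+R_0(\lambda)V$ in $L^\infty$. The next lemma is close to results in \cite[Section 2.2]{Bec}, but requires no extra decay of $V$.

\begin{lemma}\label{threshold}
Every $\psi\in\mathcal M_\lambda$ is $O(\la x\ra^{-1})$, and $\mathcal M_\lambda=\{0\}$ for $\lambda\neq0$. Every $\psi\in\mathcal M_0$ is of exactly one of the following types.
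\begin{enumerate}
\item[(i)] $\psi=c/|x|+o(|x|^{-1})$, where $c=-\frac1{4\pi}\int V\psi\neq0$.
\item[(ii)] $\int V\psi=0$ and $\psi=c\cdot x/|x|^3+o(|x|^{-2})$, where $c=-\frac1{4\pi}\int yV\psi\ne0$.
\item[(iii)] Both moments vanish and $\psi=O(\la x\ra^{-3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that a bounded function $w\ge0$ satisfying
\begin{equation}\label{sub}
w(x)\les\int\frac{|V(y)|w(y)}{|x-y|}\,dy
\end{equation}
is $O(\la x\ra^{-1})$. The part of the integral over $|y|<R$ is $O_R(\la x\ra^{-1})$. The remaining part defines a positive operator of norm $O(\|\one_{|y|>R}V\|_\K)$ on $L^\infty$. The same bound holds on $\la x\ra^{-1}L^\infty$, because
\begin{equation}\label{tri}
\frac{\la x\ra}{\la y\ra|x-y|}\le\frac1{|x-y|}+\frac1{|y|}.
\end{equation}
For large $R$ both norms are small, and iterating \eqref{sub} proves the claim.

Taking $w=|\psi|$ gives $\psi=O(\la x\ra^{-1})$. Thus $V\psi\in L^1$ and $|V|^{1/2}\psi\in L^2$. For $\lambda\ne0$, Theorem \ref{T2} now gives $\psi=0$.

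Let $\lambda=0$. For $k=0,1,2$, let $G_k(x,y)$ be $|x-y|^{-1}$ minus its Taylor terms in $y$ of degree less than $k$. Treating $|y|<|x|/2$ and $|y|\ge|x|/2$ separately, one finds
\[
|G_k(x,y)|\les\frac{|y|^k}{|x|^k|x-y|}.
\]
Suppose that $\psi=O(\la x\ra^{-k})$ and that the moments of $V\psi$ of order less than $k$ vanish. Then $\psi=-\frac1{4\pi}\int G_kV\psi\,dy$, so $w=|x|^k|\psi|$ satisfies \eqref{sub}. Hence $\psi=O(\la x\ra^{-k-1})$.

By \eqref{tri}, the region $|y|>R$ then contributes $O(\|\one_{|y|>R}V\|_\K|x|^{-k-1})$ to $\psi$. Taylor expansion on $|y|<R$, followed by $R\to\infty$, gives the stated asymptotics.
\end{proof}

\subsection{The spectral measure and the Bessel part}
For a Banach space $X$, let $\mathcal W_X$ be the convolution algebra of bounded maps $T:X\to L^1(\R;X)$, and write $\hat T(\lambda)=\int e^{i\lambda t}T(t)\,dt$. Consider the conditions
\[
\text{(C1)}\quad\lim_{\delta\to0}\|T-T(\cdot-\delta)\|_{\mathcal W_X}=0,\qquad
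\text{(C2)}\quad\lim_{R\to\infty}\|\one_{|t|>R}T\|_{\mathcal W_X}=0 .
\]
We quote two results of Beceanu and Goldberg \cite[Theorem 3 and Section 4]{BG1}.
\begin{itemize}
\item Suppose $T$ satisfies (C2), some convolution power of $T$ satisfies (C1), and $I+\hat T(\lambda)$ is invertible for all real $\lambda$. Then $(I+\hat T)^{-1}=I+\hat W$ for some $W\in\mathcal W_X$.
\item For $V\in\K_0$, the element $\one_{t>0}VS(t)$ of $\mathcal W_{L^1}$ satisfies (C2), and its fourth power satisfies (C1). Its Fourier transform $VR_0(\lambda)$ is compact on $L^1$.
\end{itemize}

\begin{proposition}\label{average}
Assume \textup{(a)}. There is a weak-$*$ measurable family of measures $\mu_{x,y}$ on $[0,\infty)$ such that the spectral measure of $\sqrt HP_c$ on $(0,\infty)$ has the kernel
\begin{equation}\label{density}
\frac\lambda{2\pi^2}\int\frac{\sin\lambda r}r\,d\mu_{x,y}(r)\,d\lambda .
\end{equation}
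For $0\le\gamma\le1$ and almost every $(x,y)$,
\begin{equation}\label{mu}
\int r^{-\gamma}\,d|\mu_{x,y}|\les|x-y|^{-\gamma},\qquad \int\la r\ra^{-\gamma}\,d|\mu_{x,y}|\les\la x-y\ra^{-\gamma}.
\end{equation}
\end{proposition}

For $V=0$, the measure $\mu_{x,y}$ is the unit mass at $|x-y|$. So if $\int|m|\lambda^2d\lambda<\infty$ and $m(|D|)$ has the kernel $k_m(|x-y|)$, then \eqref{density} gives
\begin{equation}\label{transfer}
[m(\sqrt H)P_c](x,y)=\int k_m(r)\,d\mu_{x,y}(r).
\end{equation}

\begin{proof}
\emph{Step 1: moving the zero eigenvalue.} Let $\tilde H=H-\sum_{j\le n}\phi_j\otimes\phi_j$. It agrees with $H$ on the range of $P_c$, and it has the eigenvalue $-1$ in place of $0$. On $X=L^1\oplus\mathbb C^n$ define
\[
A(F,c)=F+\sum_{j\le n}c_j\phi_j,\qquad Bu=\big(Vu,\ (-\la u,\phi_j\ra)_{j\le n}\big),\qquad T(t)=\one_{t>0}BS(t)A .
\]
Then $\tilde H=-\Delta+AB$ and $\hat T(\lambda)=BR_0(\lambda)A$.

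By (a) and $\int|V|\la y\ra^{-1}<\infty$, Lemma \ref{moments} applies to each $\phi_j$ with $j\le n$. Together with \eqref{sine}, it gives
\begin{equation}\label{form}
\int_0^\infty t|\la S(t)A\xi,A\xi'\ra|\,dt\les\|\xi\|_X\|\xi'\|_X .
\end{equation}

We check the Wiener hypotheses for the four blocks of $T$. The block $L^1\to L^1$ is $VS(t)$. The two blocks with domain $\mathbb C^n$ are integrable functions of $t$, because $\int_0^\infty|S(t)\phi_j(x)|\,dt\les\la x\ra^{-1}$. They therefore satisfy (C1) and (C2).

The last block is $F\mapsto(-\la F,S(t)\phi_j\ra)_j$. By \eqref{sine}, it is a norm limit of similar blocks in which $\phi_j\in L^{3/2,1}$ is replaced by a function $\phi\in C_c^\infty$. For such a function,
\[
|S(t)\phi(x)|+|\partial_tS(t)\phi(x)|\les\la t\ra^{-1}\one_{|t-|x||\le C}.
\]
So this block also satisfies (C1) and (C2). The elements satisfying (C1) form a two-sided ideal. Hence $T\in\mathcal W_X$ satisfies (C2), and $T^4$ satisfies (C1).

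\emph{Step 2: invertibility.} Let $\lambda\in\R$. Since $\hat T(\lambda)$ is compact, it suffices to show that $I+\hat T(\lambda)$ is injective. Let $(F,c)$ be in its kernel, and put $G=A(F,c)$ and $u=R_0(\lambda)G$. Then $F=-Vu$ and $c_j=\la u,\phi_j\ra$. From $H\phi_j=0$ we get
\[
R_0(\lambda)V\phi_j=-\phi_j-\lambda^2R_0(\lambda)\phi_j .
\]
Pair this with $G$; all the integrals converge absolutely. The result is
\[
-\la F,\phi_j\ra=-\la F,\phi_j\ra-c_j-\lambda^2c_j .
\]
Thus $c=0$ and $F=-VR_0(\lambda)F$.

By Fredholm duality, the space of such $F\in L^1$ has the same dimension as $\mathcal M_\lambda$. The map $\psi\mapsto-V\psi$ embeds $\mathcal M_\lambda$ into that space, so it is onto. Hence $u\in\mathcal M_\lambda$. If $\lambda\ne0$, then $u=0$ by Lemma \ref{threshold}. If $\lambda=0$, then (a) shows that $u$ is in the span of $\phi_1,\dots,\phi_n$, and $c=0$ forces $u=0$. In both cases $F=0$.

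It follows that $U(\lambda)=(I+\hat T(\lambda))^{-1}$ is the Fourier transform of $\delta_0I+W$, with $W\in\mathcal W_X$. By (C2), $\hat T$ is norm continuous in the closed upper half-plane. So $U$ extends continuously to a neighborhood of $\R$ in that half-plane.

\emph{Step 3: the resolvent.} Let $f,g\in C_c^\infty$, and let $\lambda$ be in this neighborhood, with $\im\lambda>0$ and $\lambda^2\notin\sigma(H)\cup\sigma(\tilde H)$. The function $w_f=(\tilde H-\lambda^2)^{-1}f$ differs from $(H-\lambda^2)^{-1}f$ by a combination of $\phi_1,\dots,\phi_n$. Hence $Bw_f\in X$, and the equation $w_f=R_0(\lambda)(f-ABw_f)$ gives
\[
w_f=R_0(\lambda)A\xi_f(\lambda),\qquad \xi_f(\lambda)=U(\lambda)(f,0).
\]
Let $\mathcal R(\lambda)=\la w_f,g\ra$. Since $\partial_\lambda R_0=2\lambda R_0^2$,
\[
\mathcal R'(\lambda)=2\lambda\la w_f,w_g\ra=i\int_0^\infty te^{i\lambda t}\la S(t)A\xi_f(\lambda),A\xi_g(\lambda)\ra\,dt .
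\]
By \eqref{form}, $\mathcal R$ is $C^1$ up to the real axis. There $\xi_f$ and $\xi_g$ are Fourier transforms of $X$-valued measures of mass $O(\|f\|_1)$ and $O(\|g\|_1)$. Using \eqref{form} again, we get $\mathcal R'(\lambda)=\int e^{i\lambda t}\,d\nu(t)$ with $\|\nu\|\les\|f\|_1\|g\|_1$.

By Stone's formula, the spectral density paired with $f$ and $g$ is
\[
\frac\lambda{\pi i}\big(\mathcal R(\lambda)-\mathcal R(-\lambda)\big)=\frac{2\lambda}{\pi i}\int\frac{\sin\lambda t}t\,d\nu(t).
\]
This has the form \eqref{density}, for the image $\mu_{f,g}$ of $-4\pi i\nu$ under $t\mapsto|t|$. The density determines $\mu_{f,g}$, which is therefore a bounded bilinear function of $f,g\in L^1$. The Dunford--Pettis representation theorem gives a weak-$*$ measurable kernel $\mu_{x,y}$ of uniformly bounded mass. This proves \eqref{density} and \eqref{transfer}.

\emph{Step 4: outside the light cone.} Let $d=|x-y|$. For even $\varphi\in C_c^\infty(\R)$, the multiplier
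\[
m(\lambda)=4\pi\int_0^\infty r\varphi(r)\frac{\sin\lambda r}\lambda\,dr
\]
has $k_m=\varphi$. By finite propagation speed, the kernel of $m(\sqrt H)$ vanishes for $d>\max\operatorname{supp}\varphi$. We subtract the eigenprojections and use \eqref{transfer} for a countable dense family of $\varphi$. This gives
\[
d\mu_{x,y}(r)=-4\pi r\sum_j\frac{\sinh\kappa_jr}{\kappa_j}\,\phi_j(x)\phi_j(y)\,dr\qquad\text{on }[0,d),
\]
where the quotient means $r$ if $\kappa_j=0$. For $r\le d/2$ this density is $O(r^2\la d\ra^{-3})$, by (a) and the exponential decay of the other eigenfunctions. So $[0,d/2]$ contributes $O(\la d\ra^{-\gamma})$ to both integrals in \eqref{mu}. On $(d/2,\infty)$ we use the bound on the total mass.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)} and \textup{(e)}]
Integrating $S_B^H(t)$ against a test function of $t$ produces a rapidly decreasing multiplier. Hence \eqref{transfer} gives
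\[
S_B^H(t)(x,y)=\int S_B(t,r)\,d\mu_{x,y}(r)
\]
almost everywhere. The space $L^{4/3,\infty}$ is normable, so (b) follows from Minkowski's inequality, \eqref{freeB} and \eqref{mu}.

For (e), apply \eqref{transfer} to $m=e^{-(\epsilon+it)\lambda^2}$, for which $|k_m|\les|t|^{-3/2}$, and let $\epsilon\downarrow0$.
\end{proof}

\begin{remark}\label{sharp}
Let $V=-\epsilon|x|^{-2}|\log|x||^{-1}\one_{|x|<1/2}$ with $\epsilon>0$ small. This potential lies in $L^{3/2,\sigma}$ for all $\sigma>1$, and $P_c=I$ by Hardy's inequality. Suppose $S_B^H$ had a bounded kernel. Then so would
\[
-\int_0^\infty e^{-t}S_B^H(t)\,dt=(H+1)^{-1}(H+2)^{-1},
\]
and $(H+1)^{-1}$ would map $L^2$ to $L^\infty$ by a $TT^*$ argument. But for $0\le f\in C_c^\infty$, $f\neq0$, we have $(H+1)^{-1}f\ge R_0(i)|V|R_0(i)f$. The right-hand side is unbounded near the origin.
\end{remark}

\subsection{Standard Strichartz estimates}

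\begin{proof}[Proof that \textup{(a)} implies \textup{(c)}]
Choose $C$ so that $H+C\ge1$ has Gaussian heat kernel bounds. Let $\chi_N$, for dyadic $N\ge1$, be a smooth partition of unity on $[1,\infty)$, with $\chi_N$ supported where its argument is $\sim N^2$. The multiplier theorem of \cite{DOS} gives the Littlewood--Paley inequality
\[
\|g\|_q^2\les\sum_N\|\chi_N(H+C)g\|_q^2,\qquad 2\le q<\infty .
\]
By \eqref{transfer} and the stationary phase bound for the free flow,
\[
\|\chi_N^2(H+C)e^{it\sqrt{H+1}}P_c\|_{1\to\infty}\les\|\chi_N^2(-\Delta+C)e^{it\la D\ra}\|_{1\to\infty}\les N^{5/2}|t|^{-3/2}.
\]
The theorem of Keel and Tao \cite{KeTa} now bounds $\chi_N(H+C)e^{it\sqrt{H+1}}P_c$ from $L^2$ to $L^p_tL^q_x$, including $p=2$. The bound is
\[
N^{\frac52(\frac12-\frac1q)}=N^{\frac1p+\frac12-\frac1q}.
\]
Since $p\ge2$, we can square-sum over $N$.
\end{proof}

\subsection{Reversed Strichartz estimates}

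\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Sufficiency.} Let $f=P_cf$ have spectral support in $N\le\sqrt{H+1}<2N$, and let $u=e^{it\sqrt{H+1}}f$. It is enough to prove $\|u\|_{L^q_xL^p_t}\les N^s\|f\|_2$. Indeed, for $2\le p<\infty$ and $q\ge2$, the dyadic pieces can be square-summed by the Littlewood--Paley inequality in $t$ and Minkowski's inequality.

By Proposition \ref{average}, the spectral density $\mathcal E(\tau)$ in the variable $\tau=\la\lambda\ra\sim N$ satisfies
\[
|\mathcal E(\tau)(x,y)|\les N\min(N,|x-y|^{-1}).
\]
For a weight $w(x)\ge0$, Kato's smoothing theorem \cite{Kat} gives
\[
\|wu\|_{L^2_{t,x}}^2\le2\pi\sup_{N\le\tau\le2N}\|w\mathcal E(\tau)w\|_{2\to2}\,\|f\|_2^2 .
\]
If $q\ge6$, the kernel of $\mathcal E(\tau)$ is $O(N^{2-6/q}|x-y|^{-6/q})$. Apply the Hardy--Littlewood--Sobolev inequality (trivial when $q=\infty$) and take the supremum over $w$ in the unit ball of $L^{2q/(q-2)}$. This gives $\|u\|_{L^q_xL^2_t}\les N^{1-3/q}\|f\|_2$. With Bernstein's inequality in $t$, this settles the case $q\ge6$, and in particular proves (d). Taking instead $w=|V|^{1/2}$, Schur's test gives
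\begin{equation}\label{smooth}
\||V|^{1/2}u\|_{L^2_{t,x}}\les N^{1/2}\|f\|_2 .
\end{equation}
The same argument gives \eqref{smooth} for the free flow.

Now let $2<q\le6$ and $2<p<\infty$, and suppose that the free estimate holds with exponent $s$. Let $\Pi=\chi(\la D\ra/N)$, where $\chi\in C_c^\infty(0,\infty)$ equals one on $[\frac12,4]$. Then $\Pi u$ is a free solution of norm $O(N^s\|f\|_2)$ minus
\[
\int_0^t\frac{\sin((t-t')\la D\ra)}{\la D\ra}\,\Pi|V|^{1/2}G(t')\,dt',\qquad G=\sgn V\,|V|^{1/2}u .
\]
If the integration is extended over $\R$, this operator maps $G\in L^2_{t,x}$ to $L^q_xL^p_t$ with norm $O(N^s\cdot N^{-1}\cdot N^{1/2})$. This follows from the free estimate and the dual of the free version of \eqref{smooth}. When $\min(p,q)>2$, the Christ--Kiselev lemma for reversed norms \cite[Appendix B]{BP} gives the same bound for the truncated integral. By \eqref{smooth}, $\|\Pi u\|_{L^q_xL^p_t}\les N^s\|f\|_2$.

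On the spacetime Fourier support of $(I-\Pi)u$ we have $|\la\xi\ra^2-\tau^2|\gtrsim N^2+|\xi|^2$. Also $\|Vu\|_{L^2_t\dot H^{-1}}\les N^{1/2}\|f\|_2$, by \eqref{smooth}. Put $\sigma=\frac32-\frac3q\in(0,1]$. The inequalities of Bernstein, Minkowski and Sobolev, together with the equation, give
\[
\|(I-\Pi)u\|_{L^q_xL^p_t}\les N^{\frac12-\frac1p}\|(I-\Pi)u\|_{L^2_t\dot H^\sigma}\les N^{\frac32-\frac3q-\frac1p}\|f\|_2 .
\]
The free estimate forces $s\ge\frac32-\frac3q-\frac1p$, by the third example below. So it implies the estimate for $H$. If $q<6$, then \eqref{range} forces $p>2$, and Proposition \ref{freerev} completes the proof of sufficiency.

\emph{Necessity.} As $|a|\to\infty$, $V(\cdot+a)w\to0$ in $H^{-1}$ for each $w\in H^1$, because $|V|^{1/2}:H^1\to L^2$ is compact. Hence $H_a=-\Delta+V(\cdot+a)$ converges to $-\Delta$ in the strong resolvent sense. Apply the estimate for $H_a$, whose constant is independent of $a$, to $\chi(H_a)f$ with $\chi\in C_c^\infty(0,\infty)$. By Fatou's lemma and density, the estimate holds for $V=0$.

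For $V=0$, let $\hat f$ be the indicator of one of the following sets, with $\delta\to0$ or $N\to\infty$. Then $|u|\gtrsim\|\hat f\|_1$ on the region shown, with small implicit constants. Here $\xi'=(\xi_2,\xi_3)$ and $x'=(x_2,x_3)$.
\[
\begin{array}{l|l|l}
\text{support of }\hat f&\text{region}&\text{condition}\\ \hline
|\xi|<\delta&|x|\les\delta^{-1},\ |t|\les\delta^{-2}&3/q+2/p\le3/2\\
|\xi-e_1|<\delta&|x+te_1/\sqrt2|\les\delta^{-1},\ |t|\les\delta^{-2}&4/q+1/p\le3/2\\
|\xi|\sim N&|x|,|t|\les N^{-1}&s\ge3/2-3/q-1/p\\
\xi_1\sim N,\ |\xi'|<1&|x_1+t|\les N^{-1},\ |x'|\les1,\ |t|\les N&s\ge1/2+1/q-1/p
\end{array}
\]
Finally, at bounded frequencies an $L^q_xL^p_t$ bound implies an $L^\infty_xL^p_t$ bound, by Bernstein's inequality in $x$. The function $u(\cdot,0)$ can be any $L^2$ function with frequencies in $[2,3]$. This forces $p\ge2$.
\end{proof}

\begin{remark}\label{pinf}
By Bernstein's inequality, $\|u\|_{L^q_xL^\infty_t}\les N^{s(q,\infty)}\|f\|_2$ for all $q>3$ and $f$ at frequency $N$. On each side of $q=4$, $s(q,\infty)$ is a nonconstant affine function of $1/q$. Real interpolation in $x$ therefore gives
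\[
E^H_{s(q,\infty)/2}P_c:L^2\to L^{q,2}_xL^\infty_t,\qquad 3<q<\infty,\quad q\ne4 .
\]
The case $q=6$ is the maximal estimate of \cite{BC}. For $q=4$ and $q=\infty$ we obtain the $L^q_xL^\infty_t$ bound only for $s>s(q,\infty)$.
\end{remark}

\subsection{Necessity of the threshold condition}

\begin{proof}[End of the proof of Theorem \ref{T1}]
We first show that each of (b)--(e) implies
\begin{equation}\label{low}
\|\one_{(0,\epsilon]}(H)f\|_2^2\le C_f\,\epsilon\qquad\text{for real }f\in C_c^\infty\text{ and small }\epsilon .
\end{equation}

Under (b), the function $\la S_B^H(t)f,f\ra$ is integrable, so its Fourier transform is bounded. On $(0,1)$ that transform is a constant times $\lambda^{-1}d\nu_f(\lambda)$, where $\nu_f$ is the spectral measure of $P_cf$ for $\sqrt H$. This gives \eqref{low}. Under (e), the same argument applies to $\la e^{-itH}P_cf,f\ra$.

Under (c) with $p=2$, or under (d), there is an $\alpha$ such that $\|\la E^H_\alpha(t)P_cg,f\ra\|_{L^2_t}\le C_f\|g\|_2$ for all $g$. Take $g=\one_{(0,\epsilon]}(H)f$. The pairing has modulus $\gtrsim\|g\|_2^2$ for $|t|\le c/\epsilon$, and \eqref{low} follows.

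It remains to deduce (a) from \eqref{low}. For large $R$, \eqref{low} gives $\|(H+R^{-2})^{-1/2}P_cf\|_2^2\les\log R$. Let $\psi$ be a real threshold state, and let $\chi_R$ be a standard cutoff to $|x|\les R$. Let $g=\chi\psi$, where either $\chi=\chi_R$, or $\chi=1-\chi_R$ and $\psi\in L^2$.

The equation for $\psi$ gives $\la Hg,g\ra=\int|\nabla\chi|^2\psi^2$. If $\kappa_j>0$, then $\la\psi,\phi_j\ra=0$, so $\la g,\phi_j\ra$ is exponentially small in $R$. By Cauchy--Schwarz,
\begin{equation}\label{test}
|\la P_cf,g\ra|^2\les\log R\,\Big(\int|\nabla\chi|^2\psi^2+R^{-2}\|g\|_2^2+e^{-cR}\Big).
\end{equation}

Suppose $\psi$ is of type (i) in Lemma \ref{threshold}. Then $\psi\notin L^2$, so we can choose $f\in C_c^\infty$ orthogonal to all the $\phi_j$ with $\la f,\psi\ra=1$. With $\chi=\chi_R$, \eqref{test} gives $1\les R^{-1}\log R$, which is false for large $R$.

Suppose $\psi$ is of type (ii). Choose $f\in C_c^\infty$ with $\la f,\phi_j\ra=\la\psi,\phi_j\ra$ for all $j$, so that $P_cf=f-\psi$. With $\chi=1-\chi_R$ and $R$ large,
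\[
|\la P_cf,g\ra|=\int(1-\chi_R)\psi^2\sim R^{-1}.
\]
Now \eqref{test} gives $R^{-2}\les R^{-3}\log R$, which is again false. So every threshold state is of type (iii).
\end{proof}

\appendix
\section{Bessel functions}\label{App}
For $\eta,w\in\mathbb C$, consider the Lommel-type series
\[
L(\eta,w)=\tfrac12J_0(w)+\sum_{k\ge1}(i\eta)^kJ_k(w).
\]
It is entire in both variables. Put $\sigma(\eta)=\frac12(\eta+\eta^{-1})$ and $\tilde\sigma(\eta)=\frac12(\eta-\eta^{-1})$. The generating function of the $J_k$ gives
\begin{equation}\label{Lgen}
L(\eta,w)+L(1/\eta,w)=e^{iw\sigma}.
\end{equation}
The recurrences $2J_k'=J_{k-1}-J_{k+1}$ and $2kJ_k=w(J_{k-1}+J_{k+1})$ give
\begin{equation}\label{Lder}
\partial_wL=i\sigma L+\tfrac i2\tilde\sigma J_0,\qquad \eta\,\partial_\eta L=w\big(i\tilde\sigma L+\tfrac i2\sigma J_0-\tfrac12J_1\big).
\end{equation}

\begin{lemma}\label{Lbound}
For $|\eta|\le1$ and $w\in\mathbb C$, we have $|L(\eta,w)|\les e^{|\im w|}$ with an absolute constant.
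\end{lemma}

\begin{proof}
By the maximum principle we may take $\eta=e^{i\vartheta}$. For real $w$, \eqref{Lder} gives
\[
L=\tfrac12e^{iw\cos\vartheta}\Big(1-\sin\vartheta\int_0^wJ_0(s)e^{-is\cos\vartheta}\,ds\Big).
\]
For $s\ge1$ we have $J_0(s)=\sqrt{2/(\pi s)}\cos(s-\pi/4)+O(s^{-3/2})$. Moreover, $|\int_1^ws^{-1/2}e^{i\xi s}\,ds|\les|\xi|^{-1/2}$ for $w\ge1$, and $|\pm1-\cos\vartheta|\ge\frac12\sin^2\vartheta$. Since $J_0$ is even, it follows that $L$ is uniformly bounded for real $w$.

For complex $w$, the inequality $|J_k(w)|\le I_k(|w|)$ gives $|L|\le\frac12e^{|w|}$. The Phragm\'en--Lindel\"of theorem completes the proof.
\end{proof}

\end{document}
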